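# When is the hexagonal network optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is widely asserted that no layout of base stations has better coverage than the hexagonal one. We prove this in the standard interference-limited Rayleigh model when the path-loss exponent exceeds an absolute constant. The result holds for all SIR thresholds and against all stationary point processes, and the maximizer is unique up to similarity. If only the nearest interferer is counted, we prove optimality for every exponent and every noise level. We also show that the assertion is false for lightly loaded networks.

## 1. The problem and the results

Ganti, Baccelli and Andrews [1] expand the success probability of a general stationary network in a series, with the aim of understanding the best spatial packing of transmissions. A series evaluates one given layout. We ask which layout is best, in the downlink model of the same authors [2].

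A *layout* is a simple, stationary, almost surely nonempty point process $\Phi\subset\mathbb R^2$ of finite intensity. Lattices are made stationary by a uniform shift. A user at $u$ is served by the nearest site $x(u)$, and all other sites interfere. With path loss $r^{-\alpha}$, $\alpha>2$, and independent Rayleigh fading, the probability that the signal-to-interference ratio (SIR) exceeds $\theta$ is

$$p_\Phi(\theta)=\mathbb E\,S(0),\qquad S(u)=\prod_{y\in\Phi\setminus\{x(u)\}}\Big(1+\theta\,\frac{|u-x(u)|^\alpha}{|u-y|^\alpha}\Big)^{-1}.$$

Write $p_\triangle$ for the value of the triangular lattice, whose cells are regular hexagons.

### Previous work

Andrews, Baccelli and Ganti [2], citing Brown [3], state that "a perfectly regular geometry is in fact optimal from a coverage point of view". The lattice's gain of about 3.4 dB over a Poisson layout is called "the maximum achievable" in [4] and "the maximum for any layout" in [5]. I know of no proof of this for any $\alpha$ and $\theta$.

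There are exact formulas for Poisson [2] and Ginibre [6] layouts, and asymptotics in $\theta$ for general ones [7]. An approximate analysis favours the triangular lattice among perturbed lattices [8].

The known extremal theorems concern other functionals. L. Fejes Tóth proved hexagonal optimality for coverage without interference [9] and for Minkowski circle arrangements [10]. The recent proof of universal optimality [11] covers completely monotone pair energies. Coverage is a scale-invariant many-body functional, and Jensen's inequality turns a bound on mean interference into a lower bound on coverage, whereas we need an upper bound.

### New results

**Theorem 1.** There is an absolute constant $\alpha_0$ such that, for every $\alpha\ge\alpha_0$, every $\theta>0$ and every layout $\Phi$,

$$p_\Phi(\theta)\le p_\triangle(\theta).$$

Equality holds if and only if $\Phi$ is almost surely a triangular lattice.

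Thus the hexagonal SIR is stochastically largest, and it maximizes the ergodic rate. It also minimizes the mean interference-to-signal ratio of [4]: use $1-p_\Phi\le\theta\,\mathrm{MISR}_\Phi$ and let $\theta\to0$.

Let $d_1\le d_2$ be the distances from the origin to the two nearest sites.

**Theorem 2.** For every $r\in(0,\infty]$ and $K\ge1$, the triangular lattice maximizes

$$\mathbb P(d_1<r,\ d_2>Kd_1)$$

among layouts of a given intensity. For $r=\infty$ the maximum is

$$H(K)=\int_0^1\frac{4\,dt}{\big(1+\sqrt{K^2+(K^2-1)t^2/3}\big)^2},$$

and for $K>1$ only triangular lattices attain it.

Suppose that only the nearest interferer is counted, with an arbitrary random gain $h$, and that the noise power is $W$. Coverage is then $\mathbb E[e^{-\theta Wd_1^\alpha}e^{-\theta h(d_1/d_2)^\alpha}]$, a mixture of the probabilities in Theorem 2. So in that model the hexagonal layout is optimal for **all** $\alpha,\theta,W$. Its value is also an upper bound for the true coverage of every layout of the same intensity. The case $K=1$ of Theorem 2 is the theorem of [9], and $\lim_{K\to\infty}K^2H(K)=2\pi/\sqrt3$ is the constant of [10].

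The model of [2] allows any law for the interferers' gains. In that generality the assertion fails.

**Theorem 3.** Let each interferer be active independently with probability $\varepsilon$, with Rayleigh fading on the serving link and no noise. Suppose that $\alpha>2$ and active interferers have gain 1, or that $\alpha>4$ and they have Rayleigh fading. Then some rectangular lattice has strictly larger coverage than the triangular lattice, for all small $\varepsilon$ and all $\theta\ge\theta_0(\varepsilon)$.

**What is not proved.** I have not computed $\alpha_0$, and the proof would give a value far above practical exponents. The full-load Rayleigh problem at $\alpha=4$ remains open.

The decomposition into right triangles used below is classical [9]. The plan of letting nearest-neighbour rigidity dominate long-range terms follows Theil's crystallization proof [12]. Here, however, there is no preferred length scale and no lower bound on the distance between sites.

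## 2. An inequality for Delaunay triangles

Triangulate any non-triangular Delaunay cell from its lexicographically first vertex. For a triangle with sides $\ell_i$, put

$$D(T)=1-\frac{48|T|^2}{(\ell_1^2+\ell_2^2+\ell_3^2)^2}\in[0,1).$$

This is small only for nearly equilateral triangles, and it is then comparable to the sum of the squared deviations of the angles from $\pi/3$. Let $T_0$ be the Delaunay triangle containing the origin. By stationarity, $\mathbb E D(T_0)=0$ forces $\Phi$ to be a triangular lattice.

### Reduction to periodic sets

Restrict $\Phi$ to an independent, uniformly positioned square of side $L$ containing the origin, and extend it periodically. The resulting process $\Phi_L$ is a mixture of uniformly shifted periodic sets and has the same intensity $\lambda$.

On any fixed disc, $\Phi_L$ agrees with $\Phi$ with probability tending to 1. Hence so do $d_1$, $d_2$ and $T_0$. For both processes, $\mathbb E\sum_{|y|>R}|y|^{-\alpha}=O(\lambda R^{2-\alpha})$, so $S(0)$ converges in probability too.

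Our bounds will be affine in the density and in the mean of $D(T_0)$. It therefore suffices to prove them for periodic sets. Until Section 5, sums and integrals are over one period, of area $\mathcal A$.

### Flags

A *flag* $f=(x,y,z)$ is an ordering of the vertices of a Delaunay triangle $T(f)$. Put

$$a_f=|x-y|/2,\qquad \varphi_f=\pi/2-\angle xzy,\qquad s_f=\tan\varphi_f,\qquad A_f=a_f^2s_f/2.$$

The signed areas $A_f$ of the six flags of $T$ sum to $|T|$.

Use coordinates with $x=0$, $y=(2a_f,0)$ and $z$ above the axis. The circumcentre is then $a_f(1,s_f)$. Let $f'=(x,y,z')$ be the flag on the other side of $xy$. The Delaunay property says that $s_f+s_{f'}\ge0$, and the Voronoi cell $V_x$ is the union of the *cones*

$$\{\tau a_f(1,s):\ 0\le\tau\le1,\ -s_{f'}\le s\le s_f\}.$$

For $u$ in this cone, put $y(u)=y$. Then $d_2(u)\le|u-y(u)|$, with equality in the triangular lattice. The area element is $a_f^2\tau\,d\tau\,ds$, and an integrand even in $s$ splits as $\int_0^{s_f}+\int_0^{s_{f'}}$.

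In a cone, $|u-y|>K|u|$ is equivalent to $\tau^2<q_K(s)$, where

$$q_K(s)=\frac4{\big(1+\sqrt{1+(K^2-1)(1+s^2)}\big)^2}=\mathbb E\,\frac1{1+B(K^2-1)(1+s^2)}.\tag{1}$$

Here $B$ has the Beta$(3/2,3/2)$ law; the identity is the Stieltjes transform of the semicircle distribution.

### The inequality

Let $s_1\ge s_2\ge s_3$ be the cotangents of the angles of $T$, and let $2a_i$ be the opposite sides. If $R$ is the circumradius, then $a_i^2=R^2/(1+s_i^2)$. The weights $w_i=a_i^2s_i/|T|$ sum to 1, though one may be negative.

Put $e_1=\sum s_i$ and $e_3=s_1s_2s_3$. We have $\sum_{i<j}s_is_j=1$, $e_1\ge s_1$ and $D(T)=1-3/e_1^2$. Define

$$\delta_T(v)=\frac1{1+v/3}-\sum_i\frac{w_i}{1+vs_i^2},\qquad 0\le v<1.$$

**Lemma 1.** For every triangle,

$$\delta_T(v)\ge\tfrac1{24}D(T)\min(1,ve_1^2).\tag{2}$$

If $s_3=-M<0$, then also

$$\delta_T(v)\ge\frac38\cdot\frac{M^2}{1+vM^2}\cdot\frac{vs_1^2}{1+vs_1^2}.\tag{3}$$

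*Proof.* Expansion gives

$$N:=\prod_i(1+vs_i^2)=(1-v)^2+v(e_1-ve_3)^2,$$

$$U(v):=\sum_i\frac{s_i}{1+vs_i^2}=\frac{(1+v)e_1-v(3-v)e_3}{N}.$$

In particular $U(1)=2/(e_1-e_3)$. Since $w_i=s_i/((1+s_i^2)U(1))$, partial fractions give

$$\delta_T(v)=\frac v{1-v}\Big(\frac{U(v)}{U(1)}-\frac4{3+v}\Big)=\frac{vQ}{2(3+v)N},$$

where

$$\begin{aligned}Q&=(3-v)e_1^2-(3+16v+v^2)e_1e_3+9v(1+v)e_3^2-8(1-v)\\&=\Big(3-v-\tfrac{v(1+v)}9\Big)(e_1^2-3)+\tfrac{3+14v-v^2}3(1-3e_1e_3)+\tfrac{v(1+v)}9(e_1-9e_3)^2.\end{aligned}$$

All three terms are nonnegative, because $e_1^2-3=\frac12\sum_{i<j}(s_i-s_j)^2$ and $1-3e_1e_3=\frac12\sum_{\rm cyc}s_1^2(s_2-s_3)^2$.

With $Q_0=e_1^2+v(e_1-9e_3)^2/9$, we have $Q\ge D(T)Q_0$ and $N\le1+2vQ_0$. This proves (2).

If $s_3=-M<0$, then $s_2>M$. The first formula for $Q$ gives

$$Q\ge3e_1|e_3|+9ve_3^2\ge3M^2s_1^2(1+vs_2^2),$$

which proves (3). ∎

## 3. Proof of Theorem 2

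**The case $r=\infty$.** Put $b=B(K^2-1)$. Summing over flags and using (1),

$$\big|\{u:|u-y(u)|>K|u-x(u)|\}\big|=H(K)\mathcal A-\sum_T\operatorname{def}_K(T),\tag{4}$$

where

$$\operatorname{def}_K(T)=|T|\ \mathbb E\Big[\frac1{1+b}\int_0^1\delta_T\Big(\frac{t^2b}{1+b}\Big)dt\Big].\tag{5}$$

By (2), $\operatorname{def}_K(T)\ge c_K|T|D(T)$, with $c_K>0$ when $K>1$. This gives the bound and its equality case.

**The case $r<\infty$.** Write $q=q_K$ and $\rho(s)=(1+s^2)q(s)$. By (1), $q$ is nonincreasing and $\rho$ is nondecreasing in $|s|$. The area in question is at most $\sum_T\sum_ig(a_i,s_i)$, where

$$g(a,s)=\int_0^s\frac{\min(r^2,a^2\rho(z))}{1+z^2}\,dz.$$

For $0\le t\le1$ put

$$g_t(a,s)=a^2\int_0^{ts}q(z)\,dz+r^2(\arctan s-\arctan ts).$$

Both functions are odd in $s$, and $g\le g_t$ for $s\ge0$. Every triangle satisfies

$$\sum_ig_t(a_i,s_i)\le L_t(|T|):=|T|\int_0^tq(z/\sqrt3)\,dz+r^2\Big(\frac\pi2-3\arctan\frac t{\sqrt3}\Big).\tag{6}$$

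For the first term, use (1) and $\delta_T\ge0$. For the second, use

$$\sum_i\arctan ts_i=\arg\big(1-t^2+\mathrm it(e_1-t^2e_3)\big)$$

together with $e_1\ge\sqrt3$ and $e_3\le3^{-3/2}$, which are equalities for an equilateral triangle.

Fix $t$ so that $g=g_t$ on the flags of the triangular lattice of the given intensity. This is possible because $\rho$ is monotone. Since $L_t$ is affine and there are two triangles per site, it remains to prove $\sum_T\sum_ig\le\sum_TL_t(|T|)$.

Let $\tilde g=g_t$ where $a^2\rho(ts)\ge r^2$, and let $\tilde g=g$ elsewhere. Then

$$\tilde g-g=\int_0^{ts}\frac{(a^2\rho(z)-r^2)_+}{1+z^2}\,dz$$

is odd and nondecreasing in $s$. As $s_f+s_{f'}\ge0$, replacing $g$ by $\tilde g$ can only increase the total.

We claim that $\sum_i\tilde g(a_i,s_i)\le L_t(|T|)$ for every $T$. This follows from (6) unless $s_3<0$ and $a_3^2\rho(ts_3)<r^2$. In that case, note that

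$$a_i^2\rho(ts_i)=R^2q(ts_i)\,\frac{1+t^2s_i^2}{1+s_i^2}$$

is nonincreasing in $|s_i|$, and that $s_1,s_2>|s_3|$. So $\tilde g=g$ on all three sides.

Let $t'\in[t,1]$ be largest with $a_3^2\rho(t's_3)\le r^2$. Then $g(a_3,s_3)=g_{t'}(a_3,s_3)$, so (6) gives $\sum_i\tilde g\le L_{t'}(|T|)$. Since $T$ is obtuse, $|T|q(0)\le a_3^2q(0)<r^2$. Therefore

$$\partial_zL_z(|T|)\le|T|q(0)-\tfrac{3\sqrt3}4r^2<0\qquad(0\le z\le1).$$

Hence $L_{t'}(|T|)\le L_t(|T|)$, which proves the claim. ∎

## 4. Proof of Theorem 1

We show that a defective layout loses a definite amount against its nearest interferers, and that the other interferers can return only a fraction $O(\alpha^{-1/2})$ of this loss. Throughout, $\alpha$ is large, and $c,C>0$ are independent of $\alpha$, $\theta$ and the layout.

### 4.1 Random thresholds

Let $K\ge1$ be random, with $\mathbb P(K\le z)=(1+\theta z^{-\alpha})^{-1}$ for $z\ge1$. With independent copies $K_y$, almost every $u$ satisfies

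$$S(u)=\mathbb P\big(|u-y|>K_y|u-x(u)|\text{ for all sites }y\ne x(u)\big).\tag{7}$$

Let $S^*(u)\ge S(u)$ be the single factor of $S(u)$ belonging to $y(u)$. Put $p^*=\mathbb EH(K)$ and $\operatorname{def}=\mathbb E\operatorname{def}_K$. By (4),

$$p_\triangle\mathcal A-\int S=\sum_T\operatorname{def}(T)+\int(S^*-S)-(p^*-p_\triangle)\mathcal A.\tag{8}$$

Set

$$k=\max(1,\theta^{1/\alpha}),\quad m=\min(1,\theta),\quad \nu=\tfrac18\big(1-k^{-1}+\alpha^{-1}\big),\quad \sigma=m\nu k^{-2}.$$

Write $K=ke^{\xi/\alpha}$. Then $\mathbb P(\xi\le z)=(1+me^{-z})^{-1}$ for $z\ge-\alpha\log k$, so

$$\mathbb P(|\xi|>z)\le2me^{-z}\qquad(z\ge0).\tag{9}$$

The event $\{1\le\xi\le2,\ B\ge1/2\}$ has probability at least $cm$. On it, $(1+b)^{-1}\ge ck^{-2}$ and $\nu\le b/(1+b)\le C\nu$. Hence (5) gives

$$\operatorname{def}(T)\ge cmk^{-2}|T|\,I,\qquad I=\int_0^1\delta_T(t^2\nu)\,dt.\tag{10}$$

### 4.2 The cost of defects

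Fix a small absolute constant $\varepsilon_0$. It is constrained only in Sections 4.3–4.5, by constants that do not depend on it.

Call $T$ *good* if $D(T)\le\varepsilon_0^2$, and *bad* otherwise. A site is *regular* if all its triangles are good; it then has six neighbours. A *frontier edge* separates a good triangle from a bad one. Define

$$\mathcal E=\sum_T|T|D(T)+\sum_{\mathsf e\text{ frontier}}|\mathsf e|^2,\qquad G=\sum_{x\text{ irregular}}\int_{V_x}(S^*-S).$$

**Lemma 2.** Every triangle satisfies $\operatorname{def}(T)\ge c\sigma|T|D(T)$. A bad triangle with shortest side $d$ and longest side $\ell$ satisfies

$$\operatorname{def}(T)\ge c\sigma\ell\min(d/\nu,\ell).$$

*Proof.* By (2), $I\ge cD(T)\min(1,\nu s_1^2)$. Since $s_1\ge1/\sqrt3$, the first claim follows.

Put $M=\max(1,-s_3)$. Then $|T|\asymp\ell^2/s_1$, and the law of sines gives $d/\ell\asymp M/s_1$. So the second claim needs $I\ge c\min(M,\nu s_1)$. The bound just obtained suffices if $M=1$ or $\nu s_1^2\le4$.

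Otherwise put $\mu=\min(\sqrt\nu,2/M)$, so that $\mu\ge2/s_1$. By (3), $\delta_T(v)\ge cM^2$ for $v\in[\mu^2/4,\mu^2]$. Thus $I\ge cM^2\mu/\sqrt\nu\ge cM$. ∎

**Lemma 3.** $\sum_T\operatorname{def}(T)+G\ge c\sigma\mathcal E$.

*Proof.* By Lemma 2, only the frontier edges need attention. Call a bad triangle a *needle* if $d\le\nu\ell/2$, and call its two longer sides *long*. If $\mathsf e$ is a side of a bad triangle $T$, then Lemma 2 gives

$$\sigma|\mathsf e|^2\le C\operatorname{def}(T),\tag{11}$$

unless $T$ is a needle and $\mathsf e$ is long.

Let $\chi(\mathsf e,T)$ be the cotangent of the angle of $T$ opposite $\mathsf e$, truncated to $[-1,1]$. As a function of that angle, it is Lipschitz and odd about $\pi/2$. In a needle, the long sides differ by at most $d$, and their opposite angles sum to $\pi-O(d/\ell)$. So

$$\sigma\Big|\sum_{\mathsf e\text{ long}}|\mathsf e|^2\chi(\mathsf e,T)\Big|\le C\sigma\ell d\le C\operatorname{def}(T).\tag{12}$$

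Now let $\mathsf e=xy$ be a long side of a needle, of length $2a$. One endpoint, say $x=0$, has another site $w\neq y$ within distance $2\nu a$. Consider the points $u=\tau a(1,s)$ of the cone of $(x,y)$ with $|s|\le1$ and $1/(4k)\le\tau\le1/(2k)$. They satisfy

$$|u-y|\ge k|u|,\qquad |u-w|\le(1+8\nu k)|u|\le ke^{1/\alpha}|u|.$$

Thus $S^*\ge1/2$ and $S\le S^*/(1+m/e)$, so $S^*-S\ge cm$. These points cover an area $\frac3{32}a^2k^{-2}\sum_{T\supset\mathsf e}\chi(\mathsf e,T)$. Different edges give disjoint regions in irregular cells. Hence, if $\mathcal N$ is the set of long sides of needles,

$$\sigma\sum_{\mathsf e\in\mathcal N}\sum_{T\supset\mathsf e}|\mathsf e|^2\chi(\mathsf e,T)\le CG.$$

By (11) and (12), the terms with $T$ bad contribute at least $-C\sum\operatorname{def}(T)$. The terms with $T$ good have $\chi\ge1/2$. This controls the frontier edges in $\mathcal N$, and (11) controls the others. ∎

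### 4.3 Summing along routes

Three involutions act on flags $(x,y,z)$: exchange $x$ and $y$; exchange $y$ and $z$; pass from $f$ to $f'$. A *route* of length $n$ is a fixed word in these involutions. It sends $f$ through flags $f=f_0,f_1,\dots,f_n$, and each map $f\mapsto f_i$ is a bijection.

Write $D_i=D(T(f_i))$. Given $\varepsilon\le\min(\varepsilon_0,1/n)$, call $f$ *flat* if $D_i\le\varepsilon^2$ for all $i$.

**Lemma 4.** For each $i$,

$$\Big|\mathcal A-\sum_{f\text{ flat}}A_f\Big|+\Big|\sum_{f\text{ flat}}A_f\big(\varphi_{f_i}-\tfrac\pi6\big)\Big|\le Cn\varepsilon^{-2}\mathcal E,\qquad\sum_{f\text{ flat}}A_fD_i\le C\mathcal E.$$

*Proof.* Adjacent good triangles $T,T'$ have area ratio $1+O(\sqrt{D(T)}+\sqrt{D(T')})$. Since $n\varepsilon\le1$, areas are comparable along any stretch of the route on which $D\le\varepsilon^2$. For flat $f$,

$$|T(f_i)|/6=A_f\Big(1+O\Big(\sum_h\sqrt{D_h}\Big)\Big),\qquad |T(f_i)|\asymp A_f.\tag{13}$$

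Bijectivity now gives the last claim of the lemma.

If $f$ is not flat, take $h$ nearest to $i$ with $D_h>\varepsilon^2$. If $h=i$ or $T(f_h)$ is good, then $|T(f_i)|\le C\varepsilon^{-2}|T(f_h)|D_h$. Otherwise $T(f_h)$ has a frontier edge $\mathsf e$ with $|T(f_i)|\le C|\mathsf e|^2$. Summing over $f$ and $h$,

$$\sum_{f\text{ not flat}}|T(f_i)|\le Cn\varepsilon^{-2}\mathcal E.\tag{14}$$

With $i=0$, this bounds the missing area.

Finally, the angle sum in each triangle gives the exact cancellation

$$\sum_{\text{all }f}|T(f_i)|\big(\varphi_{f_i}-\tfrac\pi6\big)=0.$$

Remove the non-flat flags using (14). Then replace $|T(f_i)|/6$ by $A_f$ using (13). The replacement costs at most $C\sum_{f\text{ flat}}A_f\sum_h\sqrt{D_iD_h}\le Cn\mathcal E$. ∎

Take the 12-step route that makes a full turn around $x$, with $\varepsilon=\varepsilon_0$. Then $f$ is flat exactly when $x$ is regular, because seven distinct good triangles cannot share a vertex. Therefore

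$$\sum_{x\text{ regular}}|V_x|\ge\mathcal A-C\varepsilon_0^{-2}\mathcal E.\tag{15}$$

### 4.4 Comparison with the lattice

Let $\Lambda$ be the lattice generated by $\mathsf y=(2,0)$ and $\mathsf z=(1,\sqrt3)$, with base flag $(0,\mathsf y,\mathsf z)$. Call $j\in\Lambda\setminus\{0\}$ *near* if $|j|=2$, and *far* otherwise. Far points have $|j|\ge2\sqrt3$.

**Labels.** Let $f=(x,y,z)$ be a flag at a regular site. In its coordinates, scaled so that $a_f=1$, each near $j$ is within $1/2$ of a neighbour $p_j(f)$ of $x$.

For each far $j$, fix a route of length $n\le C|j|$ that, in $\Lambda$, makes a full turn around $0$ and then ends at a flag with first vertex $j$. Say that $j$ is *available* at $f$ if $f$ is flat for this route with $\varepsilon=c_0|j|^{-2}$, where $c_0$ is a small constant. In that case let $p_j(f)$ be the first vertex of $f_n$. Near points are always available.

We need the dependence of $p_j(f)$ on the angles. Exchanging $y$ and $z$ multiplies the complex edge vector $y-x$ by

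$$\frac{\cos\varphi_{f_{h+1}}}{\cos\varphi_{f_h}}\exp\big(\pm\mathrm i(\varphi_{f_h}+\varphi_{f_{h+1}})\big),$$

with a sign fixed by the parity of $h$. Exchanging $x$ and $y$ moves the first vertex along this vector and reverses the vector. Passing to $f'$ changes neither.

So $p_j(f)$ is a smooth function of $\varphi_{f_0},\dots,\varphi_{f_n}$ whose first and second partial derivatives are $O(n)$. It lies within $Cn^2\varepsilon<1/2$ of $j$. In particular, **distinct available indices label distinct sites**, none equal to $x$.

**Exit radii.** Along the ray from $x=0$ with unit direction $\mathbf n$, the inequality $|u-p|>K|u|$ holds exactly up to the radius

$$r(p,\mathbf n,K)=\frac{|p|}K\Big(\frac\beta K+\sqrt{1-\frac{1-\beta^2}{K^2}}\Big)^{-1},\qquad\beta=\frac{\mathbf n\cdot p}{|p|}.\tag{16}$$

The last factor is a smooth function of $(\beta,1/K)\in[-1,1]\times[0,1]$ on the compact subsets $\{\beta\ge1/4\}$ and $\{1/K\le1-c\}$. It equals 1 at $1/K=0$.

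Take $t$ uniform on $[0,1]$ and independent thresholds $K_j=ke^{\xi_j/\alpha}$, $j\in\Lambda\setminus\{0\}$. Let $\mathbf n$ have angle $t\varphi_f$, and put $r_j=r(p_j(f),\mathbf n,K_j)$. For $j=\mathsf y,\mathsf z$ we always have $\beta\ge1/4$.

Let $r_j^0$ be the same radii for the base flag of $\Lambda$. Let $J$ be the index minimizing $r^0_j$, with ties broken in a fixed order. The minimum exists because $K_j/|j|\to0$ almost surely. The key point is that **$J$ does not depend on the layout**.

If $J=j\ne\mathsf y$, then the point $u$ at radius $r^0_{\mathsf y}$ on the lattice ray satisfies $|u-j|\le K_j|u|$ and $|u-\mathsf y|=K_{\mathsf y}|u|$. For near $j$,

$$\frac{|u-j|-|u-\mathsf y|}{|u|}=\frac{2\,\mathbf n\cdot(\mathsf y-j)}{|u-j|+|u-\mathsf y|}.\tag{17}$$

This is comparable to $1-t$ for $j=\mathsf z$, and to 1 for the other four near points. For far $j$, we have $|u-j|\ge2|j|/3$ and $|u-\mathsf y|\le2$. Hence $J=j\ne\mathsf y$ implies

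$$\begin{cases}K_j-K_{\mathsf y}\ge c(1-t),&j=\mathsf z,\\K_j-K_{\mathsf y}\ge c,&j\text{ near},\ j\neq\mathsf z,\\K_j\ge K_{\mathsf y}|j|/3,&j\text{ far}.\end{cases}\tag{18}$$

In particular, $r_J$ is always evaluated in the smooth range of (16).

**A lower bound.** Define

$$\Psi_{f,j}=\frac{\varphi_f}2\,\mathbb E\big[(r_{\mathsf y}^2-r_j^2)\mathbf 1_{J=j}\big],\qquad\Psi_f^+=\frac{\varphi_f}2\,\mathbb E\big[(r_{\mathsf y}^2-r_{\mathsf z}^2)_+\mathbf 1_{J=\mathsf y}\big].$$

Integrate (7) in polar coordinates, keeping only the labelled sites. For regular $x$ this gives

$$\int_{V_x}(S^*-S)\ \ge\sum_{f\text{ at }x}\frac{\varphi_f}2\,\mathbb E\Big[r_{\mathsf y}^2-\min_{j\text{ available}}r_j^2\Big]\ \ge\sum_{f\text{ at }x}\Big(\Psi_f^++\sum_{j\text{ available}}\Psi_{f,j}\Big).\tag{19}$$

In $\Lambda$ both inequalities are equalities and $\Psi_f^+=0$. If $\gamma_j\ge0$ denotes the lattice value of $\Psi_{f,j}/A_f$, then

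$$\sum_j\gamma_j=p^*-p_\triangle.\tag{20}$$

### 4.5 The near terms

**Lemma 5.** Let $\gamma=\sum_{j\text{ near}}\gamma_j$. Then $\gamma\le C\sigma\alpha^{-1/2}$. For regular $x$, with $\varepsilon_x^2=\sum_{T\ni x}D(T)$,

$$\sum_{f\text{ at }x}\Big(\Psi_f^++\sum_{j\text{ near}}\Psi_{f,j}\Big)\ge|V_x|\big(\gamma-C\sigma\alpha^{-1/2}\varepsilon_x^2\big).$$

*Proof.* After a similarity, the six neighbours $P=(p_1,\dots,p_6)$ of $x=0$ are within $C\varepsilon_x$ of the regular hexagon $P^0$ of radius 2. Put $\Psi(P)=\sum_f\sum_{j\text{ near}}\Psi_{f,j}$. Let $\|\cdot\|$ be the $C^2$ norm on a fixed small ball around $P^0$.

Suppose $F(P)$ is homogeneous of degree 2, and invariant under orthogonal maps and dihedral relabellings, as $\Psi$ is. By symmetry, the gradient of $F/|V_x|$ at $P^0$ is a multiple of $P^0$. By scale invariance, it vanishes. Therefore

$$F/|V_x|\text{ differs from its value at }P^0\text{ by at most }C\|F\|\varepsilon_x^2.\tag{21}$$

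Put $Z=\exp(\frac1{10}\sum_{j\text{ near}}|\xi_j|)-1$. By (9), $\mathbb E[Z(1+Z)^2]\le Cm$. For near $j$, we have $|K_j-k|\le CkZ/\alpha$ and $K_j^{-2}\le k^{-2}(1+Z)$. So (18) yields

$$J=\mathsf z\ \Rightarrow\ 1-t\le CkZ/\alpha,\qquad J\text{ near},\ J\ne\mathsf y,\mathsf z\ \Rightarrow\ 1\le CkZ/\alpha.\tag{22}$$

*Case 1: $k\le2$.* All the norms $\|r_{\mathsf y}^2-r_J^2\|$ with $J$ near are bounded. By (22), the indices other than $\mathsf y,\mathsf z$ contribute at most $C\,\mathbb E(Z/\alpha)^2\le Cm/\alpha^2$ to $\|\Psi\|$.

When $t=K_{\mathsf y}=K_{\mathsf z}=1$, both $r_{\mathsf y}$ and $r_{\mathsf z}$ equal the circumradius of $T(f)$, for every $P$. Hence on $\{J=\mathsf z\}$,

$$\|r_{\mathsf y}^2-r_{\mathsf z}^2\|\le C\big((1-t)+(K_{\mathsf y}-1)+(K_{\mathsf z}-1)\big)\le C(\nu+Z/\alpha).$$

Integrating first in $t$ gives $\|\Psi\|\le Cm(\nu/\alpha+\alpha^{-2})\le C\sigma/\alpha$. Both claims follow, using (21).

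*Case 2: $2<k\le\sqrt\alpha$.* Now $\sigma\asymp k^{-2}$, and (22) gives

$$\|\Psi\|\le C\,\mathbb E\big[k^{-2}(1+Z)\,kZ/\alpha\big]\le C\sigma\alpha^{-1/2}.$$

Apply (21) again.

*Case 3: $k>\sqrt\alpha$.* Here too $\sigma\asymp k^{-2}$. By (16), for near $j\in\{\mathsf y,\mathsf z,J\}$,

$$\big\|k^2r_j^2-|p_j(f)|^2\big\|\le C\alpha^{-1/2}e^{|\xi_j|/10}.\tag{23}$$

So $k^2\Psi=\Psi_0+F$, where $\|F\|\le C\alpha^{-1/2}$ and

$$\Psi_0(P)=\sum_f\frac{\varphi_f}2\sum_{j\text{ near}}\mathbb P(J=j)\big(|p_{\mathsf y}(f)|^2-|p_j(f)|^2\big).$$

Since $\Psi_0(P^0)=0$, the bound on $\gamma$ follows. The remainder $F$ is covered by (21).

Put $\omega=\min(1,k/\alpha)$ and $\kappa=\max_i|p_i|^2-\min_i|p_i|^2$. By (22), $\mathbb P(J=j)\le C\omega$ for near $j\ne\mathsf y$. Replacing every $\varphi_f$ by $\pi/6$ makes $\Psi_0$ vanish, because $\sum_f|p_j(f)|^2$ does not depend on $j$. Hence

$$|\Psi_0(P)|\le C\omega\varepsilon_x\kappa.\tag{24}$$

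Let $C_1$ be a large constant. If $\kappa\le C_1\alpha^{-1/2}\varepsilon_x$, we are done. Otherwise we use the terms $\Psi_f^+$.

Some flag $f$ at $x$ has $|p_{\mathsf y}(f)|^2-|p_{\mathsf z}(f)|^2\ge\kappa/3$. Let $\xi^*=\xi^*(t,\xi_{\mathsf y})$ be the value of $\xi_{\mathsf z}$ at which $r^0_{\mathsf z}=r^0_{\mathsf y}$. For a small constant $c_1$, consider the event that

- $1-t\le\omega$ and $0\le\xi_{\mathsf y}\le1$;
- $\xi^*-c_1\min(1,\alpha\kappa)<\xi_{\mathsf z}<\xi^*$;
- $\xi_j\le0$ for the other near $j$;
- $\xi_j<\alpha\log(|j|/3)$ for all far $j$.

By (17), the first condition forces $0\le\xi^*\le C$. In the present case, $\xi_{\mathsf z}$ has the logistic density on $[-1,\infty)$. By (9), the last condition has probability at least $1/2$. So the event has probability at least $c\omega\min(1,\alpha\kappa)$.

On this event $J=\mathsf y$, by (18) and the definition of $\xi^*$. Also $k^2((r^0_{\mathsf z})^2-(r^0_{\mathsf y})^2)\le Cc_1\kappa$, because $k^2(r^0_{\mathsf z})^2$ has derivative $O(1/\alpha)$ in $\xi_{\mathsf z}$. Comparing $P$ with $P^0$ by (23),

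$$k^2(r_{\mathsf y}^2-r_{\mathsf z}^2)\ge\kappa/3-Cc_1\kappa-C\alpha^{-1/2}\varepsilon_x\ge\kappa/6.$$

Thus $k^2\Psi_f^+\ge c\omega\kappa\min(1,\alpha\kappa)$. If $\alpha\kappa\ge1$, this exceeds (24), provided $\varepsilon_0$ is small. If $\alpha\kappa<1$, use $C\varepsilon_x\kappa\le c\alpha\kappa^2+C'\varepsilon_x^2/\alpha$. In both cases $\Psi_0+k^2\Psi_f^+\ge-C\varepsilon_x^2/\alpha$, which completes the proof. ∎

### 4.6 The far terms and the conclusion

For far $j$, regard $\Psi_{f,j}/A_f$ as a function of $\varphi_f$ and of the scaled position $p_j(f)$. By (16), (18) and (9), its $C^2$ norm is at most

$$C\,\mathbb E\big[K_{\mathsf y}^{-2}\mathbf 1\{\xi_j-\xi_{\mathsf y}\ge\alpha\log(|j|/3)\}\big]\le C\eta_j,\qquad\eta_j:=mk^{-2}(|j|/3)^{-\alpha/3}.$$

When $j$ is available at $f$, Taylor's formula in the angles along the route gives

$$\frac{\Psi_{f,j}}{A_f}=\gamma_j+\sum_{h=0}^nL_{j,h}\big(\varphi_{f_h}-\tfrac\pi6\big)+O\Big(\eta_jn^3\sum_hD_h\Big).$$

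The coefficients do not depend on $f$, and they satisfy $\gamma_j\le C\eta_j$ and $|L_{j,h}|\le C\eta_jn$. Lemma 4 therefore gives

$$\sum_{f:\ j\text{ available}}\Psi_{f,j}\ge\gamma_j\mathcal A-C\eta_j|j|^7\mathcal E.\tag{25}$$

Since $mk^{-2}\le8\alpha\sigma$ and $|j|/3\ge2/\sqrt3>1$, we have $\sum_{j\text{ far}}\eta_j|j|^7\le\sigma\alpha^{-1/2}$ for large $\alpha$.

Now sum (19) over the regular sites. Use Lemma 5, (15), (20), (25) and $\sum_{x\text{ regular}}|V_x|\varepsilon_x^2\le C\mathcal E$. The result is

$$\sum_{x\text{ regular}}\int_{V_x}(S^*-S)\ge(p^*-p_\triangle)\mathcal A-C\sigma\alpha^{-1/2}\mathcal E.$$

Substituting this and Lemma 3 into (8) gives

$$p_\triangle\mathcal A-\int S\ge(c-C\alpha^{-1/2})\,\sigma\mathcal E.$$

Choose $\alpha_0$ so that the bracket is at least $c/2$. Since $\mathcal E\ge\sum|T|D(T)$, the reduction of Section 2 gives, for every layout,

$$p_\triangle(\theta)-p_\Phi(\theta)\ge\tfrac c2\,\sigma\,\mathbb E D(T_0).$$

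This proves Theorem 1, including the equality case. ∎

## 5. Proof of Theorem 3

Put $F(x)=1-e^{-|x|^{-\alpha}}$ for unit gains, and $F(x)=(1+|x|^\alpha)^{-1}$ for Rayleigh gains. A lattice $L$ of covolume 1, with Voronoi cell $V$, has coverage

$$p_L(\theta)=\int_V\prod_{x\in L\setminus\{0\}}\Big(1-\varepsilon F\Big(\frac{x-u}{\theta^{1/\alpha}|u|}\Big)\Big)du.$$

Rescale $u$ by $\theta^{1/\alpha}$. Since $F$ is radially decreasing and $|x-u|\le C_L|x|$ on $V$, dominated convergence gives

$$\lim_{\theta\to\infty}\theta^{2/\alpha}p_L(\theta)=\pi\int_0^\infty\prod_{x\ne0}\big(1-\varepsilon F(x/\sqrt t)\big)dt=\frac\pi{1-\varepsilon}\int_0^\infty e^{-\mu t-\Delta_g(t)}dt.\tag{26}$$

Here $g=-\log(1-\varepsilon F)$, the number $\mu=\int g=O(\varepsilon)$ does not depend on $L$, and, by Poisson summation,

$$\Delta_g(t):=\sum_{x\in L}g(x/\sqrt t)-t\int g=t\sum_{\zeta\in L^*\setminus\{0\}}\hat g(\sqrt t\,\zeta).$$

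In both cases there is $\beta>4$ such that the derivatives of $F-F(0)$ of each order $n$ are $O(|x|^{\beta-n})$ near 0. All derivatives of $F$ are $O(|x|^{-\alpha})$ at infinity. The same bounds hold for $(g-\varepsilon F)/\varepsilon^2$, uniformly in $\varepsilon\le1/2$. A decomposition into dyadic annuli shows that both functions have Fourier transform $O((1+|\zeta|)^{-2-\beta})$. Hence

$$|\Delta_F(t)|+\varepsilon^{-2}|\Delta_g(t)-\varepsilon\Delta_F(t)|\le C_L(1+t)^{-\beta/2}.\tag{27}$$

For $n=0,1$, radial symmetry gives

$$\int_0^\infty t^n\Delta_g(t)\,dt=\frac1\pi\sum_{\zeta\in L^*\setminus\{0\}}|\zeta|^{-2n-4}\int_{\mathbb R^2}|w|^{2n+2}\hat g(w)\,dw=0,$$

because the derivatives of $g$ of orders 2 and 4 vanish at the origin. By (27) and dominated convergence,

$$\int_0^\infty e^{-\mu t}\Delta_g\,dt=\int_0^\infty(e^{-\mu t}-1+\mu t)\Delta_g\,dt=o(\varepsilon^2).$$

Expanding $e^{-\Delta_g}$, we find that the last integral in (26) equals

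$$\frac1\mu+\frac{\varepsilon^2}2\int_0^\infty\Delta_F(t)^2\,dt+o(\varepsilon^2).$$

So at light load and large threshold, the lattice with the larger value of $\int\Delta_F^2$ has the larger coverage.

This value is finite for the triangular lattice. For $L=b\mathbb Z\times b^{-1}\mathbb Z$, the points on the first axis give $\Delta_F(t)\ge c/b-C$ for $1\le t\le2$. Thus $\int\Delta_F^2\to\infty$ as $b\to0$. Fix $b$ small, then take $\varepsilon$ small, and then $\theta$ large. ∎
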